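\documentclass{elsart}
\usepackage{amssymb,amsmath}

\begin{document}

\begin{frontmatter}

\title{Dissolution of wide jams by a localized defect in a cellular
automaton model for traffic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the congested phases of the Nagel--Schreckenberg model with
velocity-dependent randomization on a ring of $L$ cells with a localized
defect. The results are rigorous and hold for every maximal velocity, in the
limit where moving cars brake at random only inside the defect. Every defect,
however weak, has a capacity strictly below the outflow from a jam, and it
destroys an initial wide jam. A strong defect does so in a time of order $L$
and pins a stop-and-go region, whose length and jam spacing we derive. A weak
defect needs a time $L^{3/2+o(1)}$ and lowers the flow by $L^{-1/2+o(1)}$.
In this limit the two phases with a wide moving jam known from simulations
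are therefore transients.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Congestion on a highway takes two conspicuous forms. Wide jams travel against
the traffic over long distances, whereas stop-and-go traffic stays attached
to a bottleneck. Whether the two can coexist permanently is a basic test of
our understanding of a traffic model.

Cellular automata are a convenient setting for this question
\cite{nasch,review}. In the model with velocity-dependent randomization (VDR)
\cite{vdr}, standing cars hesitate with probability $p_0$ and moving cars
brake with a much smaller probability $p$. A congested ring then separates
into free flow and one wide jam. Pottmeier et al.\ \cite{pott} added a short
defect with braking probability $p_d$. In simulations with $v_{\max}=5$,
$p_0=0.5$, $p=0.01$ and $L=3000$ they distinguished three phases: a VDR phase
with an undisturbed wide jam, a crossover phase in which it coexists with
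small jams, and a pinned stop-and-go phase. At density $1/6$ they located the
disappearance of the wide jam at $p_d\approx0.57$.

Several ingredients of this problem have been analyzed separately. Single
jams were described as random walks in \cite{paczuski,walk}. Striped jam
patterns generated by an open exit were studied by simulations and
phenomenological arguments in \cite{appert,open}, where the coarsening of the
stripes was also noted. Rigorous work on slow-to-start rules has concentrated
on unit speed and homogeneous roads \cite{caceres,shneer,ferrari}. In
particular, Ferrari and Rolla \cite{ferrari} represented the jams by
coalescing random walks and proved that they grow like $\sqrt t$. The recent
mean-field theory \cite{dai} also treats $v_{\max}=1$ without a defect. For
models without a slow-to-start rule, the current through a blockage is known
for rule 184 \cite{scoppola}, and every slow bond lowers the maximal current
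of the exclusion process \cite{janowsky,basu}.

Here we treat the model of \cite{pott} for arbitrary $v_{\max}$, $p_0$ and
$p_d$ in the cruise-control limit $p=0$, starting from a single jam. This is
the setting most favorable to the wide jam, since no competing jam can arise
outside the defect. We prove that the wide jam nevertheless dissolves for
every $p_d>0$. We also find its lifetime, the flow and the structure of the
pinned region. The random walk picture is borrowed from the works above. For
$v_{\max}>1$ it is no longer exact, because cars lose time while
accelerating, and we replace it by inequalities.

\section{Definition of the Model}

There are $N$ cars on a ring of $L$ cells. We write $M=L-N$ and $V=v_{\max}$.
The defect consists of the cells $1,\dots,\ell$ with fixed $\ell\ge V$
($\ell=V$ in \cite{pott}). The other cells form the \emph{bulk}. All cars are
updated in parallel:
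\begin{itemize}
\item Step 1: $v\to\min(v+1,V)$.
\item Step 2: $v\to\min(v,\text{number of empty cells ahead})$.
\item Step 3: $v\to\max(v-1,0)$ with the probability given below.
\item Step 4: $x\to x+v$.
\end{itemize}
The probability in step 3 is read off before step 1. For a moving car it is
$0$ in the bulk and $p_d$ in the defect. For a standing car it is $p_0$ in
the bulk and $p_1=\max(p_0,p_d)$ in the defect. We assume $0<p_0,p_d<1$ and put
\[
q=1-p_0,\qquad \mu=\frac{p_0}{q},\qquad \frac1{J_0}=\frac1q+\frac1V,\qquad
\Delta=\frac Nq-\frac MV .
\]
Here $J_0$ is the outflow from a jam. The condition $\Delta>0$ says that the
density exceeds $\rho_1=J_0/V$, the threshold for a wide jam on the ring
without defect \cite{vdr}.

We unroll the ring and number the cars against the driving direction. Thus
car $n$ follows its leader $n-1$, and $x_{n+N}=x_n-L$. Initially the cars
$0\le n<N$ stand in the cells $x_n=-n$.

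As in Newell's car-following theory \cite{newell}, we shift the trajectories:
$y_n(s)=x_n(s+n)+n$. We call $y$ the \emph{level}; car $n$ at level $y$ is in
cell $y-n$. Step 2 becomes the constraint $y_n(s)\le y_{n-1}(s)$. Let
$S_n(y)$ be the first time $s$ with $y_n(s)>y$, and define
\begin{align*}
a_n(y)&=(S_n(y)-S_n(y-1)-1)^+, & b_n(y)&=S_n(y)-S_{n-1}(y)\ge0,\\
Z_n(y)&=S_n(y)-y/V-\mu n, & z_n&=Z_n(n).
\end{align*}
So $a_n(y)$ is the duration of the stop at level $y$, $b_n(y)$ is the excess
time headway, and $Z_n(y)$ is an accumulated delay. Car $n$ enters the defect
at the real time $z_n+n/J_0$. Periodicity reads
\begin{equation}\label{per}
Z_{n+N}(y-M)=Z_n(y)-\Delta .
\end{equation}
A \emph{jam} is a maximal sequence of consecutive cars that stop at the same
level. The initial jam has level $0$. A jam recedes by one cell per car, so
one revolution around the ring takes $L$ cars. A car standing behind $k$
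others in a jam waits at least $k$ steps. Bounds on $a_n(y)$ therefore bound
jam sizes.

We attach independent noise to the pairs $(n,y)$, identifying $(n,y)$ with
$(n+N,y-M)$. In a defect cell a coin decides whether the arriving car brakes.
In every cell a variable $G(n,y)$ counts the failed attempts to restart, in
case the car stops there:
\begin{equation}\label{stop}
S_n(y)=\max\{S_{n-1}(y),\,S_n(y-1)+2\}+G(n,y).
\end{equation}
In the bulk $P(G\ge k)=p_0^k$, with mean $\mu$. The word \emph{geometric}
will always refer to this law. In the defect $p_1$ replaces $p_0$. The rules
have four elementary consequences.
\begin{itemize}
\item[(P1)] In the bulk, car $n$ stops at $y$ if and only if
$b_n(y-1)<a_{n-1}(y)$. In that case $b_n(y)=G(n,y)$ and
$a_n(y)=a_{n-1}(y)+G(n,y)-b_n(y-1)$. Hence new jams arise only in the defect,
and along a jam in the bulk $Z_n(y)$ is a centered random walk in $n$.
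\item[(P2)] Let a car leave the defect or a stop in the bulk, and let $f$ be
its \emph{free trajectory}, which obeys steps 1 and 4 only. Up to its next
stop or its first position in the defect, $y_n(s)=\min\{f(s),y_{n-1}(s)\}$.
Indeed, a car that reaches its leader's trajectory is at least as fast as the
leader and can copy it from then on. So $b_n(y)>0$ implies that $y$ is passed
on $f$. Along $f$ the delay $Z$ changes only by $O(1)$.
\item[(P3)] For $y<y'$ the speed limit gives
$Z_n(y')-Z_n(y)\ge\sum_{y<h\le y'}a_n(h)-1$. If the car stops at both levels,
the difference is at least $1$.
\item[(P4)] In every cell, $b_n(y)\le b_n(y-1)+2+G(n,y)$.
\end{itemize}
We set $K=\ell+2V+V^2$. A free trajectory leaving the defect has reached full
speed by cell $K-V$. Positive constants $c,C$ may depend on the model
parameters and on the density.

\section{Analytical results}

The first result concerns the defect alone.

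\begin{thm}\label{T1}
Let an infinite jam discharge through a single defect onto an empty road. The
time-averaged flow converges almost surely to a constant $J_d$. The number
$\delta=1/J_d-1/J_0$ satisfies
\begin{equation}\label{dlow}
\delta\ge\frac{(q\,p_d^{\,\ell})^{2V}}{2V(1-p_1)}>0 .
\end{equation}
For $p_d\le p_0$ one has $\delta\le Cp_d$, with $C$ independent of $p_d$. For
$V=\ell=1$ one has $\delta=p_d/(1-p_1)$.
\end{thm}

The capacity $J_d$ defines two densities, $\rho_A=J_d/V$ and
$\rho_E=1-J_d/q$, with $\rho_A<\rho_1<\rho_E$. On the ring we measure the
flow $J$ at the entrance of the defect.

\begin{thm}\label{T2}
Fix $\rho\in(\rho_A,1)$ with $\rho\ne\rho_E$, fix a small $\varepsilon>0$,
and let $N=\lfloor\rho L\rfloor$. There is $c>0$ such that for large $L$ the
following holds up to time $\exp(L^c)$, with probability at least
$1-\exp(-L^c)$.

\noindent{\rm(a)} Let $J_d>q(1-\rho)$, that is, $\rho>\rho_E$.
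\begin{itemize}
\item The lifetime of the initial jam lies between $L^{3/2-\varepsilon}$ and
$L^{3/2+\varepsilon}$. From its second revolution until time
$L^{3/2-\varepsilon}$, each car waits in it for $L/q-M/J_d+o(L)$ steps.
\item No other jam lives longer than $L^{3/2+\varepsilon}$ or ever holds more
than $L^{3/4+\varepsilon}$ cars.
\item Measured over at least $L^{3/2+\varepsilon}$ consecutive passages,
\[
L^{-1/2-\varepsilon}\le q(1-\rho)-J\le L^{-1/2+\varepsilon}.
\]
\end{itemize}
{\rm(b)} Let $J_d<q(1-\rho)$, and put $W=L(\rho-\rho_A)/(\rho_E-\rho_A)$.
\begin{itemize}
\item The initial jam dissolves at time $\max(N,W)/q+O(L^{1/2+\varepsilon})$.
\item Measured over at least $L$ consecutive passages,
$J=J_d+O(L^{-1/2+\varepsilon})$.
\item After a time $CL$, no jam holds more than $L^{1/2+\varepsilon}$ cars,
and every car travels from cell $0$ to cell $x\le L$ in the time
\begin{equation}\label{travel}
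x/V+\delta\,(x-L+W)^++O(L^{1/2+\varepsilon}).
\end{equation}
\item Let $L^\varepsilon\le x\le W/3$. After a time $CL$, every car makes
between $L^{-\varepsilon}\sqrt x$ and $L^{\varepsilon}\sqrt x$ stops at
distances between $x$ and $2x$ upstream of the defect. None of them lasts
longer than $L^{\varepsilon}\sqrt x$.
\end{itemize}
\end{thm}

We first prove Theorem~\ref{T1} in a form that can be used on the ring. We
then derive the estimates common to both regimes, and finally treat small and
large defect noise.

\subsection{Capacity of the defect}

Fix the trajectory of car $n-1$. Suppose that car $n$ stops at a level $h_0$
in the stretch of bulk that ends at cell $0$, and that its noise from $h_0$
on is independent of these data. Let $h_1<\dots<h_\nu$ be the leader's stop
levels in $(h_0,n]$, with durations $a_1,\dots,a_\nu$, and let
$h_{\nu+1}=n+1$. Put
\[
g_j=\begin{cases}G(n,h_j)&\text{if car $n$ stops at $h_j$,}\\
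b_n(h_j-1)-a_j&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{over}
{\rm(i)} $b_n(y)\le g_j$ for $h_j\le y<h_{j+1}$. If $g_\nu=0$, the car copies
its leader from $h_\nu$ up to its first position in the defect.

\noindent{\rm(ii)} $a_n(h_j)\ge a_j+g_j-g_{j-1}$ for $j\ge1$.

\noindent{\rm(iii)} For any integers $0\le\alpha_i\le a_i$, the variable
$g_j$ is geometric conditionally on
$\{g_0\ge\alpha_1,\dots,g_{j-1}\ge\alpha_j\}$.
\end{lem}

\begin{pf}
Let $h_i$ be the last of the levels $h_0,\dots,h_j$ at which the car stops,
and write $G=G(n,h_i)$. Let $\tau(y)$ be the free travel time from leaving
$h_i$ to passing $y$, and put
\[
r(y)=S_{n-1}(y)-S_{n-1}(h_i)-\tau(y)\ge0 .
\]
By (P2), $b_n(y)=(G-r(y))^+$ up to the next stop. Set $\theta_i=0$ and
$\theta_k=r(h_k-1)+a_k$ for $k>i$. The leader leaves $h_k$ from rest, so it
cannot afterwards make up time on the free trajectory. Hence
$r(y)\ge\theta_k$ for $y\ge h_k$, and the $\theta_k$ increase.

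By (P1), the car passes $h_{i+1},\dots,h_j$ without stopping exactly when
$G\ge\theta_j$, and then $g_j=G-\theta_j$. This gives (i). Part (ii) follows
from (i) and the identity $a_n(h_j)=a_j+g_j-b_n(h_j-1)$.

For (iii), condition on $i$ and on the noise below $h_i$. The conditions
$g_{k-1}\ge\alpha_k$ with $k\le i$ are then decided. Those with $i<k\le j$
hold automatically, because the car does not stop at $h_k$. The only
information on $G$ is $G\ge\theta_j$, so $G-\theta_j$ is geometric. \qed
\end{pf}

We call the cars $n>i$ \emph{fed} if there is a filtration $(\mathcal F_n)$
with two properties. First, $\mathcal F_{n-1}$ determines a level $h_0\le i$
as above at which car $n$ stops, and the leader's trajectory from $h_0$ to
cell $K$. Second, the noise of car $n$ from $h_0$ to cell $K$ is independent
of $\mathcal F_{n-1}$ and is $\mathcal F_n$-measurable.

Let $d_n=a_n(n+1)$ be the waiting time in cell $1$, and let
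$m_n=\sum_{i<y\le n+1}a_n(y)$.

\begin{lem}\label{create}
Let the cars $n>i$ be fed. Given the past, each group of $2V$ consecutive
cars contains one that stops in cell $1$ with probability at least
$(qp_d^\ell)^{2V}$. Moreover
\begin{equation}\label{mass}
m_n\ge m_{n-1}+d_n+g^{(n)}-\tilde g^{(n)},
\end{equation}
where $g^{(n)}$ and $\tilde g^{(n)}$ are each geometric given
$\mathcal F_{n-1}$. Consequently
$P(m_n<c(n-i)-\lambda)\le Ce^{-c\lambda}$ for $\lambda\ge1$.
\end{lem}

\begin{pf}
Require of each car of the group that $g_\nu=0$ and that all its $\ell$ coins
prescribe braking. This has probability $qp_d^\ell$ per car. Describe a car
by $(x,u)$, where $x\le V$ is its first defect cell and $u\le V-1$ is its
next displacement.

If $x>1$, the follower reaches the same level at the same time $s$ and
brakes. It therefore has $(x-1,(u-1)^+)$. So one of the first $V$ cars has
$x=1$, and if $u=0$ we are done. Otherwise this car lands in cell
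$u+1\le\ell$ and next moves by at most $u$. Its follower has $(u,u')$ with
$u'\le u-1$, and $u-1$ cars later we reach $(1,0)$.

Summing Lemma~\ref{over}(ii) over $h_j>i$ gives (\ref{mass}) with
$g^{(n)}=g_\nu$. The last claim follows from Chernoff bounds, applied
separately to the sums of $d_n$, $g^{(n)}$ and $\tilde g^{(n)}$. \qed
\end{pf}

The lemma makes no assumption on the road behind the defect. We say that the
\emph{exit is open} if this road is an infinite bulk on which car $i$ never
stops and has full speed beyond cell $K-V$. By (P1) and (P2), all later cars
inherit these properties. Let $e_n$ be the average of $Z_n(y)$ over
$n+K-V<y\le n+K$.

\begin{prop}\label{cap}
There is a constant $\delta$, depending only on $V,\ell,p_0,p_d$, such that
for every fed sequence with open exit, all $n\ge i$ and all $k,\lambda\ge1$,
\begin{gather}
\mathbb E[e_{n+k}-e_n\mid\mathcal F_n]=\delta k+O(1),\label{mean}\\
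P\bigl(|e_{n+k}-e_n-\delta k|>\lambda\sqrt k\bigr)\le Ce^{-c\lambda}.\label{conc}
\end{gather}
\end{prop}

\begin{pf}
We use a regeneration argument in the manner of \cite{kuczek}. At full speed
$Z_n$ has period $V$ in $y$. Hence $e_n-e_{n-1}+\mu$ is an average of
headways $b_n(y)$. By Lemma~\ref{over} and (P4), these increments have
uniform exponential tails given the past.

\emph{Renewals.} Fix a large integer $D>K+\ell$. Call a car a renewal if it
waits at least $D$ steps in cell $1$ and then follows its free trajectory
forever. Each group of $\ell+2V$ cars contains a renewal with conditional
probability bounded away from zero. To see this, prescribe $G=0$ in the
defect. By (\ref{stop}), after $\ell$ cars all stops there last one step.
Then use the pattern of Lemma~\ref{create}. To the car that stops in cell $1$
give $G\ge D$ and no further braking. When it restarts, its leader is already
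beyond cell $K$.

\emph{The core.} At a renewal we start a process, the core, which ignores the
traffic further upstream. After car $n$ it consists of a stop level
$H\le n+1$ of that car, an integer $1\le\alpha\le a_n(H)$, and the trajectory
after leaving $H$. Its mass is $m=\alpha+\sum_{H<y\le n+1}a_n(y)$. Initially
$H=n+1$ and $\alpha=D$.

For the next car apply Lemma~\ref{over}, with $\alpha_j$ equal to $0$,
$\alpha$ or $a_j$ according as $h_j<H$, $h_j=H$ or $h_j>H$. Let $j$ be the
first index with $g_{j-1}<\alpha_j$, and put
$\gamma=\alpha_1+\dots+\alpha_{j-1}+g_{j-1}$. If there is no such index, put
$\gamma=m+g_\nu$ and declare the core dead. By Lemma~\ref{over}(iii),
$\gamma$ is geometric. The core dies exactly when $\gamma\ge m$.

Otherwise $\gamma$ determines $j$ and $g_{j-1}$. The car stops at $h_j$, and
its noise from $h_j$ on has not been inspected. We continue with $H=h_j$ and
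$\alpha=\alpha_j-g_{j-1}+g_j$, which is admissible by Lemma~\ref{over}(ii).
Thus, up to translations, the core together with the increments of $e_n$ is a
Markov chain whose law does not depend on the feeding.

As in (\ref{mass}), the mass changes by at least $d_n+g^{(n)}-\gamma$ per
step. Chernoff bounds show that the core dies at its $k$th step with
probability at most $Ce^{-c(k+D)}$, where $c,C$ do not depend on $D$. For
large $D$ it therefore survives forever with probability at least $1/2$.

\emph{Conclusion.} After car $n$ wait for a renewal and start a core, and
repeat this whenever the core dies. The surviving core starts at a car $n+R$,
where $R$ has a uniform exponential tail. The sequence
$\xi_k=e_{n+R+k}-e_{n+R}$ has a fixed law, that of the chain conditioned to
survive. The difference between $\xi_k$ and $e_{n+k}-e_n$ consists of two
runs of $R$ increments. By the Cauchy--Schwarz inequality its mean modulus is
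at most $C\sum_jP(R\ge j)^{1/2}<\infty$.

So the left side of (\ref{mean}) equals $\phi(k)+O(1)$, where
$\phi(k)=\mathbb E\xi_k$. It follows that $\phi(k+k')=\phi(k)+\phi(k')+O(1)$,
and Fekete's lemma gives $\phi(k)=\delta k+O(1)$. By (\ref{mean}), the
martingale $\mathbb E[e_{n+k}\mid\mathcal F_{n+j}]$, $0\le j\le k$, has
increments $e_{n+j}-e_{n+j-1}+O(1)$. Bernstein's inequality for martingales
now yields (\ref{conc}). \qed
\end{pf}

\begin{pf*}{Proof of Theorem~\ref{T1}.}
Place the infinite jam at level $0$. It feeds all cars, and the exit is open.
By (\ref{conc}), $e_n/n\to\delta$ almost surely, so $1/J_d=1/J_0+\delta$.

By (P3), $e_n\ge Z_n(0)+m_n-1$, and $\mathbb EZ_n(0)$ is constant. By
(\ref{mass}), $\mathbb Em_n\ge\sum_{k=1}^n\mathbb Ed_k$. A stop in cell $1$
lasts at least $1+G$ steps, which has mean $1/(1-p_1)$. Lemma~\ref{create}
then gives (\ref{dlow}).

If $p_d\le p_0$, a car none of whose coins prescribes braking behaves as in
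the bulk. Lemma~\ref{over} then applies at all levels, and the mean increment
of $e_n$ is at most $0$. The remaining case has probability at most
$\ell p_d$ and a bounded mean increment. Hence $\delta\le Cp_d$.

If $V=\ell=1$, then $b_n(n)=g_\nu$ exactly. The car is never blocked in cell
$1$, and it loses $1+G$ steps there with probability $p_d$. Hence
$\delta=p_d/(1-p_1)$. \qed
\end{pf*}

\subsection{Merging of jams on the ring}

Let $\lambda=\lceil L^\kappa\rceil$. We write $O^*(u)$ for a quantity bounded
by $\lambda^Cu$, where $C$ does not depend on $\kappa$. At the end $\kappa$
is chosen small compared with $\varepsilon$. We consider indices up to
$\exp\sqrt\lambda$. For each choice of a bounded number of indices we may
then discard an event of probability $O(e^{-c\lambda})$. In particular we
assume that all $G\le\lambda$, and that every sum of $G-\mu$ over $k$
successive bulk cars at one level is at most $\lambda\sqrt k$ in modulus.

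On a ring a car eventually influences its own leader. The next lemma shows
that we can still reveal the noise car by car within a window of levels.

\begin{lem}\label{local}
Let $I$ be an interval of length at most $M/2$. Let $\mathcal F_n$ be
generated by all noise except that of the pairs $(n',y)$ with $n'>n$ and
$y\in I$. Then $\mathcal F_n$ determines $S_{n'}(y)$ for $n'\le n$,
$y\le\max I$, and also $S_{n+1}(y)$ for $y$ below $I$.
\end{lem}

\begin{pf}
The time $S_n(y)$ is determined by the car's noise and the leader's passage
times at levels $\le y$, with one exception. Since step 3 follows step 2,
$S_{n-1}(y+1)$ may matter when the cell $y-n$ is among $1,\dots,\ell+V$
modulo $L$. Mark the cells $1,\dots,K$ modulo $L$. Along a chain of
dependencies the car index never decreases. Neither does $y$ minus the signed
number of marked cells up to $y-n$.

Suppose that a chain leads from an excluded pair to a copy $(n'+jN,y-jM)$ of
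one of the pairs in the statement. Then $j\ge1$. The level drops by some
$u\ge jM/2$, and the cell drops by at most $u+jN$. This requires
$u\le K(u/L+j+1)$, which is false for large $L$. \qed
\end{pf}

Next we show that old jams are sparse.

\begin{lem}\label{sparse}
Let the cars $n-T,\dots,n$, with $1\le T\le L$, all stop at the levels
$h_1<\dots<h_k$ in one stretch of bulk. Put $w=Z_n(h_k)-Z_n(h_1)$. Then
$k=O^*(1+w/\sqrt T)$.
\end{lem}

\begin{pf}
By subdividing, we may assume $h_k-h_1<M$ and $w\le\sqrt T$. If
$T\le\lambda^6$, then (P3) gives $k\le\lambda^3+1$. Otherwise we exclude
$k=\lambda^3$.

Fix the levels and the differences between the values $Z_{n-T}(h_j)$. For
given $n,T$ there are at most $L^{2k}$ choices. By (P1) and (P3), $k$
independent random walks would have to stay ordered for $T$ steps, with
spread at most $3\lambda\sqrt T$. Consider $\lambda^4$ successive intervals
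of length $\lfloor T/\lambda^4\rfloor$. At the start of each, at least $k/5$
disjoint neighboring pairs are within distance $12\sqrt T/\lambda^2$. By the
central limit theorem, each such pair reverses its order during the interval
with probability at least $c$, independently of the others. The total
probability is at most $L^{2k}e^{-ck\lambda^4}$, which can be discarded. \qed
\end{pf}

To follow the merging we place a \emph{marker} on a jam, and move it to the
next jam upstream whenever its jam dissolves. Precisely, let car $n_0\ge0$
stop at level $Y$ in cell $0$ or $1$. For $n\ge n_0$ let $Y_n$ be the highest
level $\le Y$ at which car $n$ stops in a cell $>K-L$. The marker ends with
the first car $n_*$ for which there is no such level.

\begin{lem}\label{marker}
For $n_0\le n<n_*$,
\begin{equation}\label{mwalk}
Z_n(Y_n)-Z_{n_0}(Y)=\sum_{n_0<i\le n}\bigl(G(i,Y_{i-1})-\mu\bigr)+O^*(1),
\end{equation}
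and the left side is $O^*(\sqrt{n-n_0})$. The index $k_*=n_*-N+K$ satisfies
\begin{equation}\label{mend}
K\le k_*\le Y_{n_*-1}+M,\qquad z_{k_*}\ge Z_{n_*-1}(Y_{n_*-1})+\Delta-O(1).
\end{equation}
\end{lem}

\begin{pf}
By (P1), $Y_n$ does not increase, and every jam visited has existed since car
$n_0$. Suppose car $n$ does not stop at $y=Y_{n-1}$. Then $b_n(y-1)>0$ and
$S_n(y-1)\ge S_{n-1}(y)-1$. By (P2) the car has come freely from $Y_n$, so
$Z_n(Y_n)\ge Z_{n-1}(y)-O(1)$. By (P1) and (P3) also
$Z_n(Y_n)\le Z_{n-1}(y)+\lambda$. A move of the marker thus changes $Z$ by
$O(\lambda)$.

Suppose there are $k\ge1$ moves among the cars in $(n_0+T,n_0+2T]$. From car
$n_0+T$ to the last of these moves, $Z$ changes along the marker by
$O^*(\sqrt{kT})$. This follows from the Cauchy--Schwarz inequality applied to
the pieces between moves. Along the jam reached last, $Z$ changes by
$O^*(\sqrt T)$. Hence, for car $n_0+T$, the $k$ jams have spread
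$w=O^*(\sqrt{kT})$. Lemma~\ref{sparse} gives $k=O^*(\sqrt k)$, that is,
$k=O^*(1)$. Summing over $T=1,2,4,\dots$, we find that the marker moves only
$O^*(1)$ times. This proves the first two claims.

We have $n_*\ge N$, because the earlier cars stop at level $0$. For car $n_*$
the level $Y_{n_*-1}$ lies in a cell $\ge K-L$, which is the upper bound on
$k_*$. Either it lies in cell $K-L$, or the car reaches it freely from that
cell, as above. In both cases
$Z_{n_*}(n_*+K-L)\ge Z_{n_*-1}(Y_{n_*-1})-O(1)$. By (\ref{per}) and $b\ge0$,
the left side is at most $z_{k_*}+\mu K-\Delta$. \qed
\end{pf}

It remains to account for jams that return to the defect from downstream. For
$n\ge0$ and $y\ge n+\ell$, let $F_n(y)$ be the passage time of the free
trajectory with which car $n$ leaves the defect. Put
$E_n(y)=\max_{0\le n'\le n}F_{n'}(y)$. Always $S_n(y)\ge E_n(y)$. For $y<M$
equality holds by (P2), since there is no jam at these levels behind the
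defect. For $M\le y\le n+L$ we claim that
\begin{equation}\label{back}
S_n(y)>E_n(y)\ \text{ or }\ n<0\quad\Longrightarrow\quad
Z_n(y)\le\max_{0\le i\le y-M}z_i+\Delta+O^*(\sqrt L).
\end{equation}
Take the first $n'\ge y-L$ with $S_{n'}(y)=S_n(y)$, so that
$Z_n(y)\le Z_{n'}(y)$. If $n'=y-L$, then $Z_{n'}(y)=z_{y-M}+\Delta$.
Otherwise $b_{n'}(y)>0$, and car $n'$ passes $y$ on a free trajectory. By
assumption this trajectory starts at a stop, at some level $y'\in[M,y]$. The
jam there has existed since car $y'-L$, so
$Z_{n'}(y')=z_{y'-M}+\Delta+O^*(\sqrt L)$. This proves (\ref{back}).

Call car $n\ge0$ \emph{obstructed} if $S_n(y)>E_n(y)$ for some
$y\in[n+\ell,n+K]$. In that case call the index $n+K$ \emph{blocked}. A run
of unobstructed cars crosses the defect exactly as with an open exit, each
car being continued by $E_n$.

For $j\ge0$, the \emph{marker of index $j$} starts at the highest level
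$\le j$ at which a car stops in cell $1$. If there is none, it starts on the
initial jam. We shall use the identities
\begin{equation}\label{ident}
\delta N+\Delta=N/J_d-L/V,\qquad \Delta-\delta M=L/q-M/J_d .
\end{equation}
The first quantity is at least $cL$. The second is at least $cL$ in case (a)
and at most $-cL$ in case (b).

\begin{prop}\label{ring}
Under the assumptions of Theorem~\ref{T2}:
\begin{itemize}
\item[\rm(A)] $Z_n(y)=z_y+O^*(1)$ for $0\le n\le y\le n+K$.
\item[\rm(B)] $z_j-z_i\ge c(j-i)-O^*(1)$ for $0\le i\le j$.
\item[\rm(C)] For the marker of index $j$ and $j\le n<n_*$, both
$Z_n(Y_n)-z_j$ and $j-Y_n$ are $O^*(\sqrt{n-j+1})$.
\item[\rm(D)] If $j$ is blocked, then $j\ge M$ and
$z_j\le z_{j-M}+\Delta+O^*(\sqrt L)$.
\item[\rm(E)] If no index in $(i,i+k]$ is blocked, then
$z_{i+k}-z_i=\delta k+O^*(\sqrt k+k/\sqrt L)$.
\item[\rm(F)] In case {\rm(b)} no index is blocked.
\end{itemize}
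\end{prop}

\begin{pf}
Fix $\eta>0$ so small that $\eta L<\min(M,N)/8$ and
$\delta\eta L<(\delta N+\Delta)/2$. Consider the statement
\[
(H_i):\quad\text{every car in $(i,i+\eta L]$ stops at some level in $(i-M/4,i]$.}
\]
Apply Lemma~\ref{local} with $I=(i-M/4,i+M/4]$. Whether car $n$ has such a
stop, and the first level at which it does, are determined by
$\mathcal F_{n-1}$. So the cars are fed until $(H_i)$ is violated. After a
violation we continue them artificially from an infinite jam. We do the same,
with an open exit, after a run of unobstructed cars ends. The probability
bounds of Lemma~\ref{create} and (\ref{conc}) thus apply before $(H_i)$ is
known. We discard their exceptional events for all $i$, including the event
that $\lambda$ consecutive fed cars make no stop in cell $1$.

Now assume $(H_i)$ for all $i<i_0$. We derive (A)--(F) for indices up to
$i_0$, with constants independent of $i_0$, and then deduce $(H_{i_0})$.

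Each car $1\le n\le i_0$ has stopped on its way to the defect, so
$b_n(n)\le\lambda$ by (P2). Then (P4) gives (A).

The marker of index $j$ starts at a level $Y\ge j-\lambda-1$. At the levels
in $(Y,j]$ no car stops in cell $1$, so (A) gives $z_Y=z_j+O^*(1)$.
Lemma~\ref{marker} yields the first estimate in (C).

Let $0<j-i\le\eta L/2$. By the induction hypothesis the marker of index $i$
lasts beyond car $j-1$. By (P3), the estimate just proved and
Lemma~\ref{create},
\[
z_j\ge Z_{j-1}(i)+m_{j-1}-O(1)\ge z_i+c(j-i)-O^*(\sqrt{j-i}).
\]
Decreasing $c$ and joining such intervals gives (B). Following the jam at
$Y_n$ back to cell $0$, we also have
$Z_n(Y_n)=z_{Y_n}+O^*(\sqrt{n-Y_n})$. Comparison with the first estimate in
(C), together with (B), gives the second.

Let car $n$ be obstructed at level $y$. Either (\ref{back}) applies at level
$n+K$, or $S_n(n+K)=E_n(n+K)\le S_n(y)+K$ and we apply it at $y$. With (A)
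and (B) this proves (D).

An unobstructed car $n$ does not stop in the cells $\ell+1,\dots,K$. By (A),
its $e_n$ differs from both $z_{n+K}$ and $z_{n+K-1}$ by $O^*(1)$. Also
$z_j=O^*(1)$ for $j\le K$. So (\ref{conc}), applied on intervals of length at
most $\eta L$, gives (E).

If $j$ is the first blocked index, then (B) and (E) give
$z_j\ge z_{j-M}+\delta M-O^*(\sqrt L)$. In case (b) this contradicts (D),
which proves (F).

Finally, suppose the marker of index $i_0$ ends at $n_*\le i_0+\eta L$. Then
$i_0-k_*\ge N-\eta L-K$, while (\ref{mend}) and (C) give
$z_{i_0}-z_{k_*}\le-\Delta+O^*(\sqrt L)$. In case (a) we have $\Delta\ge cL$,
which contradicts (B). In case (b), (E) and (F) give
$\delta(N-\eta L)+\Delta\le O^*(\sqrt L)$, which contradicts the choice of
$\eta$. So the marker lasts, and by (C) it stays within $O^*(\sqrt L)$ levels
of $i_0$. This is $(H_{i_0})$. \qed
\end{pf}

The delays at the defect now determine the whole lap. For $n\le y\le n+L$,
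\begin{equation}\label{profile}
Z_n(y)=\max\bigl\{z_{\min(y,n+K)},\ z_{y-M}+\Delta\bigr\}+O^*(\sqrt L).
\end{equation}
The second entry is omitted for $y<M$. The first is omitted for the cars
$-N\le n<0$, which start at level $M$.

The upper bound follows from (\ref{back}), (A) and (B). The first entry is a
lower bound by (A) and (P3). For the second entry, consider the marker of
index $y-M$ at car $n+N$. If it still exists, use (C), (P3) and (\ref{per}).
If it has ended, then $k_*\le\min(y,n+K)$. By (\ref{mend}), (B) and (C), the
first entry is then at least the second, up to $O^*(\sqrt L)$.

\subsection{Small defect noise: $J_d>q(1-\rho)$}

We prove Theorem~\ref{T2}(a), where $\Delta-\delta M\ge cL$.

\emph{The wide jam persists.} Put
$\zeta_j=\Delta\lfloor j/M\rfloor+\delta\,(j\bmod M)$. Then
\begin{equation}\label{stair}
z_j=\zeta_j+O^*(\sqrt L+j/\sqrt L).
\end{equation}
For $j<M$ this follows from (D) and (E). The lower bound propagates because
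(\ref{profile}) with $y=n$ gives $z_j\ge z_{j-M}+\Delta-O^*(\sqrt L)$.

For the upper bound, let $i\le j$ be the last blocked index; if there is
none, use (E) alone. By (D) and (E),
\begin{equation}\label{rec}
z_j\le z_{i-M}+\Delta+\delta(j-i)+O^*\bigl(\sqrt L+(j-i)/\sqrt L\bigr).
\end{equation}
We have $\zeta_{i-M}+\Delta+\delta(j-i)\le\zeta_j$, and each use of
(\ref{rec}) lowers the index by at least $M$. Iteration proves (\ref{stair}).

With (B), the same inequality shows that $z_{j+M}-z_j=O(L)$. Iterating it
only down to an index within $M$ of $j$ then gives
\begin{equation}\label{upper}
z_{j+k}-z_j\le k\Delta/M+O(L)+O^*(k/\sqrt L).
\end{equation}

During its $r$th revolution the initial jam appears in (\ref{profile}) at
level $rM$. For $r\ge2$, (\ref{profile}) and (\ref{stair}) give
\[
a_n(rM)=\Delta-\delta M+O^*(r\sqrt L).
\]
For $r=1$ and $n\ge0$ the right side is a lower bound. A revolution takes at
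least $L$ time steps. So the error is $o(L)$ until time
$L^{3/2-\varepsilon}$, and the jam survives with the stated waiting time.

\emph{The defect adds delay in every revolution.} Jams return to the defect
about $\sqrt L$ levels apart. The traffic between them exceeds the capacity
and is held up. To quantify this, take the marker of index $j$ and put
\[
X_j=\sum_{j<n\le n_*}\bigl(G(n,Y_{n-1})-\mu\bigr),\qquad \Gamma_j=j+M-k_* .
\]
By (\ref{mend}), $\Gamma_j\ge j-Y_{n_*-1}\ge0$. By definition also
$\Gamma_j=L-K-(n_*-j)$. Combining (\ref{mwalk}), (\ref{mend}), (B), and (C)
at $n=j$, we obtain
\begin{equation}\label{gain}
z_{j+M}-z_j\ge\Delta+X_j+c\,\Gamma_j-O^*(1).
\end{equation}

By periodicity, the markers of index $j,j+M,j+2M,\dots$ can all be regarded
as markers just below level $j$, used by disjoint successive ranges of cars.
By (C) they stay in $I=(j-M/4,j]$. By Lemma~\ref{local}, each variable
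$G(n,Y_{n-1})$ with $Y_{n-1}\in I$ is selected on the basis of
$\mathcal F_{n-1}$ and is geometric given $\mathcal F_{n-1}$. The sum of the
$X$'s is therefore a martingale. After discarding further exceptional events,
Bernstein's inequality gives
\begin{equation}\label{mart}
X_j+X_{j+M}+\dots+X_{j+(r-1)M}=O^*(\sqrt{rL}).
\end{equation}

Call a level $y$ \emph{old} if all cars from $y$ to $y+L/2$ stop at it. Old
levels within a range of length $L/4$ share a run of about $L/4$ cars, and
their values of $Z$ differ by $O(L)$. By Lemma~\ref{sparse}, any $L$
consecutive levels contain $O^*(\sqrt L)$ old ones.

Choose $C$ large and put $u=\sqrt L/\lambda^C$. Among any $M$ consecutive
indices $j$, at least half have no old level in $[j-u,j]$. For such $j$,
either the marker ends below $j-u$, or $n_*\le j+L/2+1$. In both cases
$\Gamma_j\ge u$.

Now sum (\ref{gain}) over $r$ revolutions, use (\ref{mart}), and average over
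$M$ consecutive starting indices. Since $z$ varies by $O(L)$ over $M$
indices,
\begin{equation}\label{lower}
z_{j+rM}-z_j\ge r\Delta+c\,ru-O(L)-O^*(\sqrt{rL}+r).
\end{equation}
The time taken by $k$ passages is $k/J_0+z_{j+k}-z_j$, and
$1/J_0+\Delta/M=L/(qM)$. So (\ref{upper}) and (\ref{lower}) are the two
bounds on the flow.

\emph{Every jam dissolves.} Suppose that a jam at level $j$ lasts from car
$j$ to car $j+rL$. Along it $Z$ is a centered random walk, apart from
$O^*(1)$ for each crossing of the defect, by (A). Hence (\ref{per}) gives
\begin{equation}\label{front}
z_{j+rM}-z_j=r\Delta+O^*(\sqrt{rL}+r).
\end{equation}
This is compatible with (\ref{lower}) only if $r=O^*(\sqrt L)$. Every jam,
including the initial one, therefore has lifetime $O^*(L^{3/2})$.

Finally, let a jam be born in the defect at level $j$. The preceding car did
not stop there, so $z_j-z_{j-1}=O^*(1)$ by (A). By (\ref{gain}) and
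(\ref{mart}),
\[
z_{j-1+rM}\ge z_{j-1}+r\Delta-O^*(\sqrt{rL}+r).
\]
Through (\ref{profile}) this bounds $Z$ from below just upstream of the jam,
while $Z$ along the jam obeys the estimate leading to (\ref{front}). The
waiting time in the $r$th revolution is thus
$O^*(\sqrt{rL}+r)=O^*(L^{3/4})$. This completes the proof of part (a).

\subsection{Large defect noise: $J_d<q(1-\rho)$}

We prove Theorem~\ref{T2}(b). By (F), estimate (E) holds for all indices,
which gives the flow. Since $\rho_E-\rho_A=\delta J_d$, (\ref{ident}) shows
that $W=N+\Delta/\delta+O(1)$. For $n\ge M$, (\ref{profile}) becomes
\[
Z_n(n+x)-z_n=\bigl(\delta(x-M)+\Delta\bigr)^++O^*(\sqrt L).
\]
This is (\ref{travel}). Comparing neighboring values of $x$ shows that all
stops last $O^*(\sqrt L)$.

By (\ref{mend}), (C) and (E), the marker of index $j$ satisfies
\begin{equation}\label{last}
n_*-j\ge W-O^*(\sqrt L).
\end{equation}
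The marker of index $0$ never leaves the initial jam, as there is no jam
below it in this lap. If a car $N\le n\le L$ still stops in that jam, then
(P3) and (\ref{per}) give $z_{n-N}-\Delta-1\le Z_n(0)=O^*(\sqrt L)$. This
means $n\le W+O^*(\sqrt L)$. Together with (\ref{last}) and $n_*\ge N$, we
see that the jam releases $\max(N,W)+O^*(\sqrt L)$ cars. By (P1) they leave
at mean intervals $1/q$, which gives its lifetime.

Now consider a car $n\ge L$ and the levels $j\in[n-2x-1,n-x]$. By
(\ref{last}) their markers still exist. By (C), the car stops within
$O^*(\sqrt x)$ levels below each $j$. This gives the lower bound on the
number of stops.

The jams in this range have all lasted for at least $x$ cars, and their
values of $Z$ differ by $O^*(x)$. Lemma~\ref{sparse} gives the upper bound.

If the car stops at $j$, then $Z_n(j)=z_j+O^*(\sqrt x)$ by (P1), while
$Z_n(j-1)\ge z_{j-1}-O^*(\sqrt x)$ by (C) and (P3). So the stop lasts
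$O^*(\sqrt x)$. This completes the proof of Theorem~\ref{T2}.

\subsection{Transition between the regimes}

By Theorem~\ref{T1}, $J_d\to J_0$ as $p_d\to0$ and $J_d\to0$ as $p_d\to1$.
Both regimes therefore occur at every density $\rho>\rho_1$ and for every
$v_{\max}$. They are separated by the condition $J_d=q(1-\rho)$. For
$V=\ell=1$ the capacity is
\[
J_d=\Bigl(1+\frac1{1-p_0}+\frac{p_d}{1-\max(p_0,p_d)}\Bigr)^{-1},
\]
and the transition line is
\[
\frac{p_d}{1-\max(p_0,p_d)}=\frac{\rho}{(1-p_0)(1-\rho)}-1 .
\]
This capacity is a close relative of the waiting-time estimates for an open
exit in \cite{appert,open}. For $p_0\to0$ it reduces to the rule 184 value
$(1-p_d)/(2-p_d)$ \cite{scoppola}.

When the line is approached from the pinned side, $W/L\to1$ and the wide jam
survives for just one revolution. On the other side it survives for
$L^{1/2+o(1)}$ revolutions.

\section{Summary and discussion}

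We have derived the congested behavior of the VDR model with a localized
defect in the cruise-control limit, for every maximal velocity. Above the
density $\rho_A$ the flow is $\min\{J_d,(1-p_0)(1-\rho)\}$, and the plateau
is present for every $p_d>0$. On the plateau a stop-and-go region of length
$W$ is pinned to the defect. Its jams have no fixed spacing: they merge on
their way upstream, and at distance $x$ they are about $\sqrt x$ apart.

These results modify the three-phase picture of \cite{pott}. For $p=0$ there
is no positive defect strength below which a large ring keeps its wide jam.
A wide jam does coexist with small ones when $J_d>(1-p_0)(1-\rho)$, but only
for a time $L^{3/2+o(1)}$. Afterwards every jam holds a vanishing fraction of
the cars. The sharp transition that remains is the onset of pinning, where
the lifetime exponent of the wide jam drops from $3/2$ to $1$.

The theorems concern $p=0$, the jammed initial state, times up to $\exp(L^c)$
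and densities off the transition line. They give no closed form of $J_d$ for
$v_{\max}\ge2$, and the exponent $3/4$ is only an upper bound. Their
constants depend on $p_d$, so a weak defect may need a very long ring to show
its effect. They therefore neither reproduce nor contradict the value
$p_d\approx0.57$ measured at $p=0.01$ and $L=3000$. An extension to $p>0$
would have to include jams that form spontaneously in the bulk.

\end{document}
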